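\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Bsa}{\mathcal{B}_{sa}}
\newcommand{\Sb}{\mathcal{S}_{\mathcal{H}}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rinv}{\rho_{inv}}

\begin{document}

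\title{A Short Proof of the Central Limit Theorem and the Large Deviation Principle for Continuous Time Open Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{Continuous Time Open Quantum Walks} (CTOQWs) are jump processes on a lattice whose rates depend on an internal quantum state. For homogeneous walks on $\Z^d$, Bringuier \cite{Br} obtained a Central Limit Theorem, with an explicit covariance, and a Large Deviation Principle. We derive both theorems, in their full generality, from one exact formula for the moment generating function of the position. The Central Limit Theorem then takes a Taylor expansion and a compactness argument. No martingale limit theorem, pathwise ergodic theorem, spectral gap or eigenvalue perturbation theory is used.
\end{abstract}

\section{Introduction}

Open Quantum Walks were proposed in \cite{APSS} as dissipative quantum analogues of Markov chains. A particle moves on a lattice, and its jumps are governed by an internal state which they modify in turn. The continuous time version is due to Pellegrini \cite{Pe}. Monitoring the position of the particle produces a Markov process $(\rho_t,X_t)_{t\geq0}$, the quantum trajectory, where $\rho_t$ is the internal state and $X_t$ is the position.

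Two limit theorems for homogeneous nearest neighbour walks on $\Z^d$ are proved in \cite{Br}. If the internal dynamics has a unique invariant state $\rinv$, which may be singular, the Central Limit Theorem (CLT)
\[\frac{X_t-tm}{\sqrt t}\underset{t\to\infty}{\longrightarrow}\mathcal N(0,V)\]
holds, with explicit $m$ and $V$. Under an irreducibility assumption, $(X_t-X_0)/t$ satisfies a Large Deviation Principle (LDP). Our purpose is to give simpler proofs of these results.

We know of three earlier routes to such a CLT. The one in \cite{Br}, which extends the discrete time work \cite{AGS}, builds a martingale from a Poisson equation, finds the limit of its bracket with the pathwise ergodic theorem of \cite{KM}, and applies a martingale CLT. The second route \cite{JPW,CP,CGM} isolates the leading eigenvalue of a deformed generator or channel, continues it analytically, and applies Bryc's theorem. The third, which is the closest to ours, is that of Catana, Bouten and Gu\c{t}\u{a} \cite{CBG} for the counting process of an irreducible semigroup. They construct an approximate eigenvector to second order, by solving two Poisson equations, and conclude with the Trotter--Kato theorem. As for the LDP, the proofs in \cite{JPW,CP,Br} check the hypotheses of the G\"artner--Ellis Theorem through the Perron--Frobenius theory of positive maps \cite{EHK} and analytic perturbation theory.

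Here we follow the mean of $\rho_t$ under the exponentially tilted law. This is a deterministic curve of density matrices, and the logarithm of the moment generating function is an integral along it (Proposition \ref{key}). For small tilts, the time average of the curve is almost invariant, so it is close to $\rinv$ by compactness. This observation replaces the pathwise ergodic theorem of the first route, the spectral analysis of the second, and both the second Poisson equation and the semigroup convergence theorem of the third. The only equation we solve for the CLT is the one which defines $V$. The same integral formula gives the LDP, once a positive eigenvector has been found by a short minimization argument.

The ingredients are classical. Correcting a test function by the solution of a Poisson equation is the perturbed test function method \cite{PSV}, and the corrector $J_u$ and the operator $W_u$ below already appear in \cite{Br}. The averaging argument is that of Krylov and Bogolyubov \cite{KB}. The quotient that we integrate is a version of the one used by Wielandt \cite{Wi} and by Donsker and Varadhan \cite{DV}. Our minimization adapts Wielandt's proof of the Perron--Frobenius Theorem, combined with a strong maximum principle (see \cite{FGM} for this point of view). Three general results are used without proof: the compensation formula for Poisson processes, the continuity theorem for moment generating functions, and the G\"artner--Ellis Theorem.

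\bigskip
Section 2 recalls the model and establishes the integral formula. The CLT is proved in Section 3 and the LDP in Section 4. Section 5 contains two examples.

\section{Continuous Time Open Quantum Walks}

\subsection{Main setup}

Let $\Hb$ be a finite dimensional Hilbert space and $\Bb(\Hb)$ the space of its operators. The density matrices form a compact convex set $\Sb$ which spans $\Bb(\Hb)$. We write $A>0$ when $A$ is positive definite. Let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$, and put $e_{d+r}=-e_r$ for $1\leq r\leq d$. Sums over $r$ run from $1$ to $2d$ unless stated otherwise.

The data of the walk are operators $D_1,\dots,D_{2d}\in\Bb(\Hb)$ and a self-adjoint operator $H$. For $\rho\in\Sb$ we set
\[D_0=-\mathrm iH-\frac12\sum_rD_r^*D_r\,,\qquad p_r(\rho)=\Tr(D_r\rho D_r^*)\,,\]
so that $\Tr(D_0\rho+\rho D_0^*)=-\sum_rp_r(\rho)$.

\begin{defi}[\cite{Pe}]
Let $(\rho^{(0)}(i))_{i\in\Z^d}$ be nonnegative operators whose traces add up to $1$. The CTOQW with this initial state is the solution of
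\[\frac{\der}{\der t}\rho^{(t)}(i)=D_0\rho^{(t)}(i)+\rho^{(t)}(i)D_0^*+\sum_rD_r\rho^{(t)}(i-e_r)D_r^*\,,\qquad i\in\Z^d.\]
We denote by $Q_t$ a random variable such that $\Pro(Q_t=i)=\Tr\rho^{(t)}(i)$.
\end{defi}

For $u\in\R^d$, the deformed Lindblad operator and its Hilbert--Schmidt adjoint are
\begin{align*}
\Lin_u(\rho)&=D_0\rho+\rho D_0^*+\sum_re^{u\cdot e_r}D_r\rho D_r^*\,,\\
\Lin_u^*(A)&=D_0^*A+AD_0+\sum_re^{u\cdot e_r}D_r^*AD_r\,.
\end{align*}
Both preserve self-adjointness. We write $\Lin=\Lin_0$. Note that $\Lin^*(I)=0$, that is, $\Tr\Lin(\rho)=0$ for every $\rho$. Throughout, the constants in $O(\cdot)$ depend neither on time nor on the initial state.

\subsection{Quantum trajectories}

Let $N^1,\dots,N^{2d}$ be independent Poisson point processes on $\R^2$ with Lebesgue intensity. Independently of them, let $(\rho_0,X_0)$ be equal to $\big(\rho^{(0)}(i)/\Tr\rho^{(0)}(i),\,i\big)$ with probability $\Tr\rho^{(0)}(i)$. The quantum trajectory \cite{Pe} is the process $(\rho_t,X_t)_{t\geq0}$ in $\Sb\times\Z^d$ which solves
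\begin{equation}\label{sde}
\begin{aligned}
\der\rho_s={}&\Big(D_0\rho_s+\rho_sD_0^*+\sum_rp_r(\rho_s)\rho_s\Big)\der s\\
&+\sum_r\int_{y\in\R}\Big(\frac{D_r\rho_{s-}D_r^*}{p_r(\rho_{s-})}-\rho_{s-}\Big)\ind_{0<y<p_r(\rho_{s-})}\,N^r(\der y,\der s)\,,\\
\der X_s={}&\sum_r\int_{y\in\R}e_r\,\ind_{0<y<p_r(\rho_{s-})}\,N^r(\der y,\der s)\,.
\end{aligned}
\end{equation}
The variables $X_t$ and $Q_t$ have the same law \cite{Pe}. We need this fact only to restate the theorems in terms of $Q_t$.

Put $Y_t=X_t-X_0$. Our main object is the \emph{tilted state}
\[\tau_t^u=\frac{\E\big[e^{u\cdot Y_t}\rho_t\big]}{\E\big[e^{u\cdot Y_t}\big]}\in\Sb\,.\]
Both limit theorems will come from the second identity below.

\begin{prop}\label{key}
For all $u\in\R^d$ and $t\geq0$, the variable $e^{u\cdot Y_t}$ is integrable and
\begin{equation}\label{lin}
\E\big[e^{u\cdot Y_t}\rho_t\big]=e^{t\Lin_u}\big(\E[\rho_0]\big)\,.
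\end{equation}
Moreover, for every operator $A>0$,
\begin{equation}\label{main}
\log\E\big[e^{u\cdot Y_t}\big]=\int_0^t\frac{\Tr\big(\tau_s^u\,\Lin_u^*(A)\big)}{\Tr(\tau_s^uA)}\,\der s+\log\frac{\Tr(\tau_0^uA)}{\Tr(\tau_t^uA)}\,.
\end{equation}
\end{prop}

\begin{proof}
Set $F_s=e^{u\cdot Y_s}\rho_s$. Following \eqref{sde} between jumps and at jumps, we get
\begin{align*}
F_t=F_0&+\int_0^t\Big(D_0F_s+F_sD_0^*+\sum_rp_r(\rho_s)F_s\Big)\der s\\
&+\sum_r\int_0^t\!\int_\R\Big(e^{u\cdot e_r}\frac{D_rF_{s-}D_r^*}{p_r(\rho_{s-})}-F_{s-}\Big)\ind_{0<y<p_r(\rho_{s-})}\,N^r(\der y,\der s)\,.
\end{align*}
The rates $p_r$ are at most $\kappa=\max_{r\geq1}\|D_r\|^2$. Hence, for $s\leq t$, $|Y_s|$ is at most the Poisson variable $\Pi=\sum_rN^r\big((0,\kappa]\times(0,t]\big)$, and all integrands are bounded by a constant times the integrable variable $e^{|u|\Pi}$.

The compensation formula \cite[Section II.3]{IW} says that $\E\iint h\,\der N^r=\E\iint h\,\der y\,\der s$ for predictable $h$ with $\E\iint|h|\,\der y\,\der s<\infty$. In our case the integral in $y$ equals $e^{u\cdot e_r}D_rF_{s-}D_r^*-p_r(\rho_{s-})F_{s-}$, also when $p_r(\rho_{s-})=0$, since then $D_rF_{s-}D_r^*=0$. The terms containing $p_r$ cancel, and $R_t=\E[F_t]$ satisfies $R_t=R_0+\int_0^t\Lin_u(R_s)\,\der s$. This proves \eqref{lin}.

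Consequently the derivative of $\log\Tr(R_sA)$ is the integrand of \eqref{main}. It remains to integrate and to use $\Tr(R_sA)=\E[e^{u\cdot Y_s}]\Tr(\tau_s^uA)$.
\end{proof}

\section{Central Limit Theorem}

In this section we work under the assumption of \cite{Br}.
\begin{itemize}
\item $(H1)$ The equation $\Lin(\rho)=0$ has exactly one solution $\rinv$ in $\Sb$.
\end{itemize}
We use it through the following averaging lemma.

\begin{lem}\label{avg}
Assume $(H1)$. As $t\to\infty$ and $u\to0$, at any relative speed,
\[\bar\tau_t^u:=\frac1t\int_0^t\tau_s^u\,\der s\longrightarrow\rinv\,.\]
\end{lem}

\begin{proof}
By \eqref{lin}, and since $\Lin_u=\Lin+O(|u|)$ and $\Tr\Lin(\tau_s^u)=0$,
\[\frac{\der}{\der s}\tau_s^u=\Lin_u(\tau_s^u)-\Tr\big(\Lin_u(\tau_s^u)\big)\,\tau_s^u=\Lin(\tau_s^u)+O(|u|)\,.\]
Averaging over $[0,t]$ gives $\Lin(\bar\tau_t^u)=(\tau_t^u-\tau_0^u)/t+O(|u|)\to0$. So $\bar\tau_t^u$ stays in the compact set $\Sb$, and its only possible limit point is $\rinv$.
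\end{proof}

The drift of the walk is $m=\sum_rp_r(\rinv)e_r$. The next lemma defines the operators which enter the covariance.

\begin{lem}\label{poisson}
Assume $(H1)$. For each $u\in\R^d$ there is a unique operator $J_u$ of trace zero such that
\begin{equation}\label{J}
\Lin^*(J_u)+\sum_r(u\cdot e_r)D_r^*D_r=(m\cdot u)I\,.
\end{equation}
It is self-adjoint and linear in $u$.
\end{lem}

\begin{proof}
By \eqref{lin} and Lemma \ref{avg} with $u=0$, we have $\frac1t\int_0^te^{s\Lin}(B)\,\der s\to\Tr(B)\rinv$ for $B\in\Sb$, hence for all $B$ by linearity. So $\Ker\Lin=\C\rinv$. It follows that $\Ker\Lin^*=\C I$ and that $\Ran\Lin^*=\{B:\Tr(\rinv B)=0\}$. The latter space contains $(m\cdot u)I-\sum_r(u\cdot e_r)D_r^*D_r$ by the definition of $m$. This gives existence and uniqueness, and uniqueness gives the last assertion.
\end{proof}

For $1\leq r\leq d$ we write $J_r=J_{e_r}$. We shall conclude with the continuity theorem for moment generating functions \cite{Cu}, in the vector form given by the Cram\'er--Wold device.

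\begin{thm}[\cite{Cu}]\label{curtiss}
Let $\xi_n$ and $\xi$ be random vectors in $\R^d$. If $\E[e^{u\cdot\xi_n}]\to\E[e^{u\cdot\xi}]<\infty$ for every $u\in\R^d$, then $\xi_n$ converges to $\xi$ in law.
\end{thm}

We can now prove the main theorem of \cite{Br}.

\begin{thm}\label{clt}
Assume $(H1)$. For every initial state,
\[\frac{X_t-tm}{\sqrt t}\underset{t\to\infty}{\longrightarrow}\mathcal N(0,V)\quad\text{in law,}\]
where, for $r,q\in\{1,\dots,d\}$,
\begin{gather*}
V_{rq}=\delta_{rq}\big(p_r(\rinv)+p_{r+d}(\rinv)\big)+\Tr(G_qJ_r)+\Tr(G_rJ_q)\,,\\
G_q=D_q\rinv D_q^*-D_{q+d}\rinv D_{q+d}^*-m_q\rinv\,.
\end{gather*}
\end{thm}

\noindent\textbf{Remark:} Substituting $G_q$ gives the formula of \cite{Br} term by term. The matrix $V$ may be singular, and no moment of $X_0$ is required. The same convergence holds with $Q_t$ in place of $X_t$.

\begin{proof}
Consider the operator
\[W_u=\sum_r(u\cdot e_r)^2D_r^*D_r+2\sum_r(u\cdot e_r)D_r^*J_uD_r-2(m\cdot u)J_u\,,\]
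which is quadratic in $u$. Grouping the indices $r$ and $r+d$, we see that
\[\Tr(\rinv W_u)=\sum_{r=1}^du_r^2\big(p_r(\rinv)+p_{r+d}(\rinv)\big)+2\sum_{q=1}^du_q\Tr(G_qJ_u)=u\cdot Vu\,.\]

For small $u$ we apply \eqref{main} to $A=I+J_u>0$. Expand $e^{u\cdot e_r}$ to second order. By $\Lin^*(I)=0$ and \eqref{J},
\begin{align*}
\Lin_u^*(A)&=\Lin^*(J_u)+\sum_r(e^{u\cdot e_r}-1)D_r^*(I+J_u)D_r\\
&=(m\cdot u)A+\tfrac12W_u+O(|u|^3)\,.
\end{align*}
Since $\Tr(\tau A)=1+O(|u|)$ uniformly in $\tau\in\Sb$, the integrand of \eqref{main} is equal to $m\cdot u+\frac12\Tr(\tau_s^uW_u)+O(|u|^3)$, and the last term of \eqref{main} is $O(|u|)$. Therefore
\begin{equation}\label{exp}
\log\E\big[e^{u\cdot(Y_t-tm)}\big]=\frac t2\Tr(\bar\tau_t^uW_u)+O\big(|u|+t|u|^3\big)\,.
\end{equation}

Now fix $v\in\R^d$ and take $u=v/\sqrt t$, so that $tW_u=W_v$. Lemma \ref{avg} gives
\[\log\E\big[e^{v\cdot(Y_t-tm)/\sqrt t}\big]\underset{t\to\infty}{\longrightarrow}\tfrac12\Tr(\rinv W_v)=\tfrac12\,v\cdot Vv\,.\]
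The limit is convex in $v$, as a limit of convex functions, so the symmetric matrix $V$ is nonnegative. Theorem \ref{curtiss} shows that $(Y_t-tm)/\sqrt t$ converges in law to $\mathcal N(0,V)$. Since $X_0/\sqrt t\to0$ almost surely, the proof is complete.
\end{proof}

For $d=1$, the variance is $\Tr(\rinv W_1)$, where, with $J=J_1$,
\[W_1=D_1^*D_1+D_2^*D_2+2D_1^*JD_1-2D_2^*JD_2-2mJ\,.\]

\section{Large Deviation Principle}

The assumption made in \cite{Br} is that $\phi:\rho\mapsto\sum_rD_r\rho D_r^*$ is irreducible: for each $x\neq0$, the vectors obtained by applying polynomials in $D_1,\dots,D_{2d}$ to $x$ fill $\Hb$. It implies the following condition, which is the usual irreducibility of the semigroup $e^{t\Lin}$ and which is all we need.
\begin{itemize}
\item $(H2)$ The only subspaces invariant under all of $D_0,D_1,\dots,D_{2d}$ are $\{0\}$ and $\Hb$.
\end{itemize}
We use it through a strong maximum principle.

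\begin{lem}\label{max}
Assume $(H2)$. Let $u\in\R^d$, $\lambda\in\R$ and $C\geq0$ satisfy $\Lin_u^*(C)\leq\lambda C$. Then $C=0$ or $C>0$.
\end{lem}

\begin{proof}
Put $P=\lambda C-\Lin_u^*(C)\geq0$. For $x\in\Ker C$,
\[0\leq\langle x,Px\rangle=-\sum_re^{u\cdot e_r}\langle D_rx,CD_rx\rangle\leq0\,.\]
Hence $CD_rx=0$ for $r\geq1$, and $Px=0$. The last equality now reads $CD_0x=0$. So $\Ker C$ is invariant under $D_0,\dots,D_{2d}$.
\end{proof}

Let $\Bsa$ be the real vector space of self-adjoint operators on $\Hb$. The next lemma provides the operator to be inserted in \eqref{main}.

\begin{lem}\label{perron}
Assume $(H2)$ and fix $u\in\R^d$. There exist $l\in\R$ and $A>0$ such that the map $T=\Lin_u^*-l\,\mathrm{Id}$ on $\Bsa$ satisfies
\[T(A)=0\qquad\text{and}\qquad\Bsa=\Ran T\oplus\R A\,.\]
\end{lem}

\begin{proof}
Consider the pairs $(\lambda,C)\in\R\times\Sb$ with $\Lin_u^*(C)\leq\lambda C$. They form a closed set, which is nonempty (take $C$ proportional to $I$), and on which $\lambda\geq\Tr\Lin_u^*(C)$ is bounded below. As $\Sb$ is compact, some pair $(l,A)$ minimizes $\lambda$. Then $T(A)\leq0$, and $A>0$ by Lemma \ref{max}.

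We claim that $A\notin\Ran T$. Suppose that $T(B)=-A$. For small $\varepsilon>0$, the operator $C=A+\varepsilon B$ satisfies $0<C\leq2A$, and so $T(C)\leq-\varepsilon A\leq-\frac\varepsilon2C$. The pair $(l-\varepsilon/2,\,C/\Tr C)$ contradicts minimality.

Thus $T$ is not onto, and its kernel is not zero. Let $B\neq0$ be any element of this kernel. The line $A+\R B$ leaves the cone of positive definite operators, so it contains a singular operator $C\geq0$. Since $T(C)=T(A)\leq0$, Lemma \ref{max} forces $C=0$, that is, $A$ is a multiple of $B$. Hence $\Ker T=\R A$, and $\Ran T$ is a hyperplane which does not contain $A$.
\end{proof}

We recall the form of the G\"artner--Ellis Theorem that we need.

\begin{thm}[{\cite[Theorem 2.3.6]{DZ}}]\label{ge}
Let $(Y_t)_{t\geq0}$ be random vectors in $\R^d$. Suppose that $\Lambda(u)=\lim_{t\to\infty}\frac1t\log\E[e^{u\cdot Y_t}]$ exists in $\R$ for all $u\in\R^d$, and that $\Lambda$ is differentiable. Then $Y_t/t$ satisfies the LDP with the good rate function $x\mapsto\sup_u(u\cdot x-\Lambda(u))$.
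\end{thm}

This leads to the second theorem of \cite{Br}.

\begin{thm}\label{ldp}
Assume $(H2)$, which is the case if $\phi$ is irreducible. Set
\[l_u=\max\{\operatorname{Re}\lambda:\lambda\in\operatorname{Sp}(\Lin_u)\}\,,\qquad\Lambda^*(x)=\sup_{u\in\R^d}(u\cdot x-l_u)\,.\]
Then $\Lambda^*:\R^d\to[0,\infty]$ has compact level sets and, for every initial state, every open set $G$ and every closed set $F$,
\begin{align*}
\liminf_{t\to\infty}\frac1t\log\Pro\Big(\frac{X_t-X_0}t\in G\Big)&\geq-\inf_G\Lambda^*\,,\\
\limsup_{t\to\infty}\frac1t\log\Pro\Big(\frac{X_t-X_0}t\in F\Big)&\leq-\inf_F\Lambda^*\,.
\end{align*}
\end{thm}

\begin{proof}
Fix $u$, and take $l$, $A$ and $T$ from Lemma \ref{perron}. The constants below may depend on $u$. With this $A$, the integrand of \eqref{main} equals $l$, so that
\begin{equation}\label{growth}
\log\E\big[e^{u\cdot Y_t}\big]=tl+O(1)\,.
\end{equation}
By \eqref{lin} and \eqref{growth}, for every $\rho\in\Sb$ the operator $e^{t\Lin_u}(\rho)$ is nonnegative and has trace $O(e^{tl})$. As $\Sb$ spans $\Bb(\Hb)$, we get $\|e^{t\Lin_u}\|=O(e^{tl})$, so no eigenvalue of $\Lin_u$ has real part larger than $l$. The real number $l$ is an eigenvalue of $\Lin_u^*$, hence of $\Lin_u$. Thus $l=l_u$, and $\frac1t\log\E[e^{u\cdot Y_t}]\to l_u$ for every $u$.

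It remains to show that this limit is differentiable at $u$. Since $\Bsa=\Ran T\oplus\R A$, we can choose $B_v\in\Bsa$ and $c_v\in\R$, both linear in $v\in\R^d$, such that
\[T(B_v)+\sum_r(v\cdot e_r)e^{u\cdot e_r}D_r^*AD_r=c_vA\,.\]
For small $v$ we have $A+B_v\geq A/2$, and an expansion of $e^{v\cdot e_r}$ to first order gives
\[\Lin_{u+v}^*(A+B_v)=(l_u+c_v)(A+B_v)+O(|v|^2)\,.\]
Apply \eqref{main} to $u+v$ and $A+B_v$, divide by $t$ and let $t\to\infty$. We obtain
\[l_{u+v}=l_u+c_v+O(|v|^2)\,,\]
and Theorem \ref{ge} applies.
\end{proof}

\noindent\textbf{Remark:} The error in \eqref{growth} is uniform in the initial state, so the estimate holds conditionally on $X_0$. If $\E[e^{u\cdot X_0}]<\infty$ for all $u$, then $\log\E[e^{u\cdot X_t}]-tl_u$ is bounded in $t$, and the same LDP holds for $X_t/t$ and $Q_t/t$.

\section{Examples}

We take $d=1$ and $\Hb=\C^2$.

\begin{enumerate}
\item The second example of \cite{Br} is given by
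\[D_0=\begin{pmatrix}-\frac38&0\\0&-\frac14\end{pmatrix},\qquad D_1=\begin{pmatrix}0&\frac12\\\frac12&0\end{pmatrix},\qquad D_2=\begin{pmatrix}0&\frac12\\\frac1{\sqrt2}&0\end{pmatrix}.\]
Here $(H1)$ holds with $\rinv=\diag(\frac25,\frac35)$, and
\[m=-\tfrac1{10}\,,\qquad J=\diag\big(-\tfrac1{10},\tfrac1{10}\big)\,,\qquad W_1=\diag\big(\tfrac{17}{25},\tfrac{13}{25}\big)\,.\]
The variance in Theorem \ref{clt} is $\Tr(\rinv W_1)=\frac{73}{125}$.

Condition $(H2)$ holds because $D_1$ exchanges the two eigenspaces of $D_0$. On diagonal matrices, $\Lin_u^*$ acts as
\[\frac14\begin{pmatrix}-3&e^u+2e^{-u}\\e^u+e^{-u}&-2\end{pmatrix}.\]
The larger eigenvalue of this matrix has an eigenvector with positive entries. By \eqref{main}, this eigenvalue is $l_u$, so
\[l_u=\frac18\Big(-5+\sqrt{13+4e^{2u}+8e^{-2u}}\Big)\,.\]
Its first two derivatives at $0$ are $-\frac1{10}$ and $\frac{73}{125}$, in agreement with the CLT.

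\item Let $S=|0\rangle\langle1|$, and take $D_1=aS$, $D_2=bS$ and $H=\omega(S+S^*)$, where $a$, $b$ and $\omega$ are nonzero real numbers. The only line invariant under $D_1$ and $D_2$ is $\C|0\rangle$. Hence $\phi$ is reducible. However $D_0|0\rangle=-\mathrm i\omega|1\rangle$, so $(H2)$ holds and Theorem \ref{ldp} applies.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AGS}
S.~Attal, N.~Guillotin-Plantard, and C.~Sabot.
Central limit theorems for open quantum random walks and quantum measurement records.
{\em Ann. Henri Poincar\'e}, 16(1):15--43, 2015.

\bibitem{APSS}
S.~Attal, F.~Petruccione, C.~Sabot, and I.~Sinayskiy.
Open quantum random walks.
{\em J. Stat. Phys.}, 147(4):832--852, 2012.

\bibitem{Br}
H.~Bringuier.
Central limit theorem and large deviation principle for continuous time open quantum walks.
arXiv:1610.01298, 2016.

\bibitem{CGM}
R.~Carbone, F.~Girotti, and A.~Melchor Hernandez.
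On a generalized central limit theorem and large deviations for homogeneous open quantum walks.
arXiv:2107.03935, 2021.

\bibitem{CP}
R.~Carbone and Y.~Pautrat.
Homogeneous open quantum random walks on a lattice.
{\em J. Stat. Phys.}, 160(5):1125--1153, 2015.

\bibitem{CBG}
C.~Catana, L.~Bouten, and M.~Gu\c{t}\u{a}.
Fisher informations and local asymptotic normality for continuous-time quantum Markov processes.
arXiv:1407.5131, 2014.

\bibitem{Cu}
J.~H. Curtiss.
A note on the theory of moment generating functions.
{\em Ann. Math. Statist.}, 13:430--433, 1942.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
{\em Large deviations techniques and applications}.
Springer-Verlag, Berlin, 2010.

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan.
On a variational formula for the principal eigenvalue for operators with maximum principle.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 72:780--783, 1975.

\bibitem{EHK}
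D.~Evans and R.~H{\o}egh-Krohn.
Spectral properties of positive maps on $C^*$-algebras.
{\em J. London Math. Soc. (2)}, 17(2):345--355, 1978.

\bibitem{FGM}
C.~Fonte Sanchez, P.~Gabriel, and S.~Mischler.
On the Krein--Rutman theorem and beyond.
arXiv:2305.06652, 2023.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
{\em Stochastic differential equations and diffusion processes}.
North-Holland, Amsterdam, second edition, 1989.

\bibitem{JPW}
V.~Jak\v{s}i\'c, C.-A. Pillet, and M.~Westrich.
Entropic fluctuations of quantum dynamical semigroups.
{\em J. Stat. Phys.}, 154(1-2):153--187, 2014.

\bibitem{KB}
N.~Kryloff and N.~Bogoliouboff.
La th\'eorie g\'en\'erale de la mesure dans son application \`a l'\'etude des syst\`emes dynamiques de la m\'ecanique non lin\'eaire.
{\em Ann. of Math. (2)}, 38:65--113, 1937.

\bibitem{KM}
B.~K\"ummerer and H.~Maassen.
A pathwise ergodic theorem for quantum trajectories.
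{\em J. Phys. A}, 37(49):11889--11896, 2004.

\bibitem{PSV}
G.~C. Papanicolaou, D.~Stroock, and S.~R.~S. Varadhan.
Martingale approach to some limit theorems.
In {\em Papers from the Duke Turbulence Conference}, Duke University, Durham, 1977.

\bibitem{Pe}
C.~Pellegrini.
Continuous time open quantum random walks and non-Markovian Lindblad master equations.
{\em J. Stat. Phys.}, 154(3):838--865, 2014.

\bibitem{Wi}
H.~Wielandt.
Unzerlegbare, nicht negative Matrizen.
{\em Math. Z.}, 52:642--648, 1950.

\end{thebibliography}

\end{document}
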